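\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\essinf}{ess\,inf}
\def\RR{\mathbb R}

\begin{document}

\title{Cones, Covers, and the Yamabe Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Yamabe problem for metrics with a cone angle greater than $2\pi$ along a submanifold of codimension two. We first show that the standard edge-cone sphere has no Yamabe minimizer for any such angle, which settles the range $(2\pi,4\pi)$ left open by Akutagawa and Mondello. We then prove that, in dimensions $3$, $4$ and $5$, this failure survives every small perturbation of the metric. In higher dimensions it survives exactly when the perturbed edge-cone metric is locally conformally flat. The same results hold for branched covers of the round sphere, so every closed orientable $3$- or $4$-manifold carries an open set of edge-cone metrics without Yamabe minimizers.
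\end{abstract}

\section{Introduction}

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\geq 3$, with scalar curvature $s_g$, and put $p=2n/(n-2)$. The {\em Yamabe constant} of $g$ is the conformal invariant
\begin{equation}\label{yam}
Y(g)=\inf_{u\neq 0}\frac{E_g(u)}{\|u\|_{L^p(g)}^2},\qquad
E_g(u)=\int_M\Big(|\nabla u|^2+\frac{n-2}{4(n-1)}s_gu^2\Big)d\mu_g .
\end{equation}
A positive minimizer $u$ gives a metric $u^{4/(n-2)}g$ of constant scalar curvature. Test functions concentrated near a point show that $Y(g)\leq S$, where $S$ is the Yamabe constant of the round sphere, or equivalently the sharp constant in the Euclidean Sobolev inequality. By the work of Yamabe, Trudinger, Aubin and Schoen \cite{aubin,lp,schoen}, a minimizer always exists when $g$ is smooth.

Here we ask what happens when $g$ is singular along a non-empty closed submanifold $\Sigma$ of codimension $2$. Let $\rho$ be a smooth positive function on $M-\Sigma$ which agrees near $\Sigma$ with the radius function of a tubular neighborhood, and let $\theta$ be a local angular coordinate of period $2\pi$. A smooth metric $g$ on $M-\Sigma$ will be called an {\em edge-cone metric} of cone angle $2\pi\beta$ if, near each point of $\Sigma$,
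\begin{equation}\label{edge}
g=\bar g+h,\qquad \bar g=d\rho^2+\beta^2\rho^2(d\theta+\nu)^2+g_\Sigma ,
\end{equation}
where $\nu$ and $g_\Sigma$ are a $1$-form and a metric on $\Sigma$, and $|\bar\nabla^jh|=O(\rho^{1-j})$ for $0\leq j\leq4$. The number $\beta>0$ may depend on the component of $\Sigma$. This is the definition of Atiyah and LeBrun \cite{al}, with a weaker requirement on $h$. Such a metric is uniformly equivalent to a smooth one and has $s_g=O(\rho^{-1})$, so that \eqref{yam} makes sense for $u\in H^1(M)$. The basic example is the constant-curvature metric
\begin{equation}\label{sphere}
g_\beta=dt^2+\beta^2\sin^2t\;d\theta^2+\cos^2t\;g_{S^{n-2}},\qquad 0<t\leq \pi/2,
\end{equation}
on $S^n$, which is singular along a great $(n-2)$-sphere.

Akutagawa, Carron and Mazzeo \cite{acm} extended Aubin's existence criterion to a large class of singular spaces. However, minimizers need not exist, as Viaclovsky \cite{via} discovered in the case of orbifolds. Mondello \cite{mon} showed that $g_\beta$ is itself minimizing for $\beta\leq1$, and that $Y(g_\beta)=S$ for $\beta\geq1$. Akutagawa and Mondello \cite{am} then proved that no minimizer exists when $\beta\geq2$, leaving the interval $1<\beta<2$ open. Our first result covers the whole range.

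\begin{main}\label{one}
For every $n\geq3$ and every $\beta>1$, the Yamabe constant of $g_\beta$ is not attained.
\end{main}

These counterexamples are all very special metrics, and one might expect a small perturbation to restore existence. Our main purpose is to decide exactly when it does.

By a {\em model} we will mean a metric $g_0$ of one of two kinds. The first is $g_\beta$, with $\beta>1$. The second is the pull-back of the round metric by a covering $M\to S^n$ of degree at least $2$, with $M$ connected, branched over a smooth closed submanifold of codimension $2$. In the second case $\Sigma$ is the set where the map is not a local homeomorphism, and Fermi coordinates about the branch locus put $g_0$ in the form \eqref{edge}, with $\beta\geq 2$ the local degree. For any smooth metric $g$ on $M-\Sigma$, set
$$
\delta(g,g_0)=\sum_{j=0}^4\sup\rho^j\,|\nabla^j(g-g_0)|+\sup\rho\,|s_g-s_{g_0}| ,
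$$
where norms and derivatives are those of $g_0$.

\begin{main}\label{two}
For every model $g_0$ there is an $\varepsilon>0$ with the following property. Let $g$ be a smooth metric on $M-\Sigma$ with $\delta(g,g_0)<\varepsilon$.
\begin{enumerate}
\item[{\rm (i)}] If $n\leq5$, or if $g$ is locally conformally flat, then $Y(g)=S$, and this infimum is not attained.
\item[{\rm (ii)}] If $n\geq6$, and $g$ is an edge-cone metric which is not locally conformally flat, then $Y(g)<S$, and this infimum is attained.
\end{enumerate}
\end{main}

No symmetry is required of $g$, and the perturbation may extend all the way to $\Sigma$. It may change $g_\Sigma$, $\nu$ and the cone angle, and in (i) it may even make the cone angle vary along $\Sigma$. The substance of the theorem is part (i); part (ii) is an application of Aubin's argument, and is included to show that (i) is sharp. As far as we know, (i) gives the first open set of metrics for which the singular Yamabe problem has no minimizer. Such sets are not confined to spheres:

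\begin{main}\label{three}
Every closed connected orientable manifold of dimension $3$ or $4$ carries a non-empty open set of edge-cone metrics, with cone angles greater than $2\pi$, none of which has a Yamabe minimizer.
\end{main}

In \S\ref{sheets} we prove that the models satisfy the sharp Sobolev inequality with a remainder term, which yields Theorem \ref{one}. We deduce in \S\ref{bubbles} that minimizing sequences concentrate on scales much smaller than their distance to $\Sigma$. In \S\ref{remainders} we bound from below the energy that this concentration costs, and in \S\ref{curvature} we show that a small perturbation cannot recover that cost when $n\leq5$. The underlying low-dimensional mechanism is familiar from the work of Brezis and Nirenberg \cite{bn} and Druet \cite{druet}, where it is a potential rather than the metric that is perturbed.

\section{Sheets and Sobolev Constants}\label{sheets}

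Fix a model $g_0$, and write $E=E_{g_0}$. Since $s_{g_0}=n(n-1)$, we may use $\|u\|=E(u)^{1/2}$ as our norm on $H^1(M)$. For any metric $g$ we define the {\em deficit}
$$
D_g(u)=E_g(u)-S\|u\|^2_{L^p(g)},
$$
and we abbreviate $D_{g_0}$ to $D$. The letters $c$ and $C$ denote positive constants which depend only on the model, and may change from line to line. We will freely use the fact that a submanifold of codimension $2$ has zero capacity.

\begin{prop}\label{slack}
There is a constant $c>0$ such that, for each $x\in M-\Sigma$, one can find a compact set $K_x\subset M-\Sigma$ of positive measure with these properties:
\begin{enumerate}
\item[{\rm (a)}] $\dist(x,K_x)\geq c\rho(x)$;
\item[{\rm (b)}] each point of $K_x$ can be joined to $x$ by a path of length at most $\rho(x)/c$, along which $\rho\geq c\rho(x)$;
\item[{\rm (c)}] every non-negative $u\in H^1(M)$ satisfies
$$D(u)\geq c\,\rho(x)^{n-2}\Big(\essinf_{K_x}u\Big)^2 .$$
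\end{enumerate}
\end{prop}

\begin{proof}
We begin with the case of a covering of degree $d$, where the argument is a variant of Aubin's lemma on finite covers; compare \cite{aubin,am}. Arrange the values of $u$ on each unbranched fiber in decreasing order. This defines functions $u_1\geq\cdots\geq u_d\geq 0$ on $S^n$. Sorting preserves the sum of the squared gradients almost everywhere, so the $u_i$ belong to $H^1(S^n)$, and the Sobolev inequality on the round sphere gives
$$
E(u)\geq S\sum_i\|u_i\|_{L^p}^2 .
$$
On the other hand, concavity of $a\mapsto a^{2/p}$ and the inequalities $\|u_i\|_{L^p}\leq\|u_1\|_{L^p}$ give
$$
\|u\|_{L^p}^2=\Big(\sum_i\|u_i\|_{L^p}^p\Big)^{2/p}
\leq\|u_1\|_{L^p}^2+\frac2p\sum_{i\geq2}\|u_i\|_{L^p}^2 .
$$
Since $1-2/p=2/n$, it follows that
\begin{equation}\label{second}
D(u)\geq\frac{2S}{n}\,\|u_2\|_{L^p}^2 .
\end{equation}

If $\rho(x)$ is less than a small constant $\rho_0$, let $x'$ be the point halfway from $x$ to $\Sigma$ on the same normal ray. Let $x''$ be obtained from $x'$ by a rotation through $2\pi/\beta$ in $\theta$. These two points have the same image in $S^n$, and we take $K_x$ to be the union of the closed balls of radius $c\rho(x)$ about them. If $\rho(x)\geq\rho_0$, we use one fixed such pair of balls lying in $\{\rho<\rho_0/2\}$. Properties (a) and (b) are then clear, because $M-\Sigma$ is connected. On the common image of the two balls, which has volume at least $c\rho(x)^n$, we have $u_2\geq\essinf_{K_x}u$. Thus \eqref{second} implies (c).

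Now let $g_0=g_\beta$, and set $\varphi=\beta\theta\in[-\pi\beta,\pi\beta]$. Replace $u$, on each orbit of $\partial/\partial\varphi$, by its symmetric decreasing rearrangement $u^*$. This preserves every $L^q$ norm and does not increase $E$. Indeed, the metric is a warped product over the orbit space. The $\varphi$-derivative is therefore controlled by the P\'olya--Szeg\H{o} inequality on the circle, while difference quotients in the other directions are controlled by the fact that rearrangement is a contraction on $L^2(S^1)$; see \cite{kaw}. Hence $D(u)\geq D(u^*)$.

Normalize so that $\|u\|_{L^p}=1$. For an interval $I\subset[0,\pi\beta]$, let $e(I)$ and $m(I)$ be the contributions of the region $\{|\varphi|\in I\}$ to $E(u^*)$ and to $\int(u^*)^p$. If $I$ has length $\pi/k$ for a positive integer $k$, then $2k$ reflected copies of the wedge $\{\varphi\in I\}$ tile the round sphere. Extending $u^*$ by these reflections, we obtain
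\begin{equation}\label{wedge}
k\,e(I)\geq S\,\big(k\,m(I)\big)^{2/p}.
\end{equation}

Using the binary expansion of $\beta$, divide $[\pi,\pi\beta]$ into at most countably many intervals $I_1,I_2,\ldots$ of lengths $\pi/k_1,\pi/k_2,\ldots$, with each $k_i$ an integer. There is at least one such interval because $\beta>1$. Put $I_0=[0,\pi]$, $k_0=1$, and $b=1-m(I_0)$. Since $u^*$ is a non-increasing function of $|\varphi|$, we have $k_im(I_i)\leq1-b$ for all $i$. So \eqref{wedge} yields
\begin{equation}\label{linear}
e(I_i)\geq S(1-b)^{-2/n}m(I_i).
\end{equation}
Summing over $i$, we find that $D(u^*)\geq 2Sb/n$. If instead we use \eqref{wedge} for $i=1$ and \eqref{linear} for the other intervals, we get
$$
E(u^*)\geq S\big(1-m(I_1)\big)+Sk_1^{-2/n}m(I_1)^{2/p}.
$$
Because $m(I_1)\leq b$, these two estimates together give
\begin{equation}\label{rest}
Sk_1^{-2/n}m(I_1)^{2/p}\leq\Big(1+\frac n2\Big)D(u).
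\end{equation}
This inequality is homogeneous in $u$, so the normalization may now be dropped.

For $x=(t,\theta,\omega)$, with $\omega\in S^{n-2}$, let
$$
K_x=\{(t',\theta',\omega'):\ t/4\leq t'\leq t/2,\ \dist(\omega,\omega')\leq t\}.
$$
As $\rho$ is comparable to $t$, properties (a) and (b) hold. The set $K_x$ is rotationally invariant, so $u^*\geq\essinf_{K_x}u$ on it. Its intersection with $\{|\varphi|\in I_1\}$ has volume at least $c\rho(x)^n$. Property (c) therefore follows from \eqref{rest}.
\end{proof}

\begin{cor}\label{strict}
Every model has $Y(g_0)=S$, and this infimum is not attained.
\end{cor}

\begin{proof}
Since $D(u)=D(|u|)\geq0$, we have $Y(g_0)\geq S$, and the reverse inequality always holds. If $u$ were a minimizer, then $|u|$ would be a non-zero, non-negative weak supersolution of the conformal Laplacian on $M-\Sigma$. By the weak Harnack inequality it would have a positive lower bound on $K_x$. Proposition \ref{slack} would then give $D(u)>0$, a contradiction.
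\end{proof}

This proves Theorem \ref{one}. Let $C_\beta$ denote the flat $2$-dimensional cone of angle $2\pi\beta$. Stereographic projection from a point of $\Sigma$ identifies $g_\beta$ conformally with the flat metric on $\RR^{n-2}\times C_\beta$, so we also obtain the following.

\begin{cor}\label{flat}
If $\beta>1$, every non-zero $v\in L^p(\RR^{n-2}\times C_\beta)$ with $\nabla v\in L^2$ satisfies $\int|\nabla v|^2>S\|v\|_{L^p}^2$.
\end{cor}

\section{Edges and Bubbles}\label{bubbles}

Integrating the identity $\operatorname{div}(\partial/\partial\rho)=\rho^{-1}+O(1)$ against $u^2$ near $\Sigma$, for a smooth background metric, gives the Hardy-type inequality
\begin{equation}\label{hardy}
\int_M\rho^{-1}u^2\leq C\|u\|_{L^2}\|u\|_{H^1}.
\end{equation}
By Rellich's lemma, the scalar-curvature term in $E_g$ is therefore weakly continuous on $H^1(M)$ for any edge-cone metric $g$. It also follows that, whenever $\delta(g,g_0)\leq\varepsilon$ with $\varepsilon$ small,
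\begin{equation}\label{close}
|E_g(u)-E(u)|\leq C\varepsilon\|u\|^2,\qquad d\mu_g=(1+O(\varepsilon))\,d\mu_{g_0}.
\end{equation}

The next lemma is a form of the concentration-compactness principle; compare \cite{acm}. Its point is that Corollary \ref{flat} prevents a bubble from sitting on the edge.

\begin{lem}\label{conc}
Let $g$ be an edge-cone metric whose cone angles all exceed $2\pi$, and suppose that $Y(g)$ is positive and is not attained. Then $Y(g)=S$. Moreover, every minimizing sequence $u_j$ with $\|u_j\|_{L^p}=1$ has a subsequence for which there are points $x_j\in M-\Sigma$ with
$$
\int_{B(x_j,a\rho(x_j))}|u_j|^p\,d\mu_g\longrightarrow1\qquad\text{for every }a>0.
$$
\end{lem}

\begin{proof}
Write $Y=Y(g)$. By \eqref{hardy} the sequence is bounded in $H^1$, so we may assume that it converges weakly and almost everywhere to some $u$. Put $m=\|u\|_{L^p}^p$. Splitting $u_j$ as $u+(u_j-u)$ and applying the Brezis--Lieb lemma \cite{bl}, we obtain $Y\geq Ym^{2/p}+Y(1-m)^{2/p}$. Thus $m$ is $0$ or $1$. In the latter case $u$ would be a minimizer, so $u=0$.

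A bounded sequence in $H^1(\RR^n)$ which does not tend to zero in $L^p$ has a subsequence which, after suitable translations and dilations, has a non-zero weak limit \cite{sol}. We apply this in a coordinate chart, using a partition of unity. Because $u_j$ tends weakly to zero, we obtain points $x_j$ and scales $\lambda_j\to0$ such that the functions
$$\lambda_j^{(n-2)/2}u_j(x_j+\lambda_jy)$$
converge weakly on compact sets to some $v\neq0$, with $v\in L^p$ and $\nabla v\in L^2$.

After passing to a subsequence, there are two cases. If $\rho(x_j)/\lambda_j\to\infty$, the rescaled metrics converge to a Euclidean metric. If $\rho(x_j)/\lambda_j$ is bounded, we may move $x_j$ onto $\Sigma$, and by \eqref{edge} the rescaled metrics then converge to that of $\RR^{n-2}\times C_\beta$. In either case the coefficients converge uniformly on bounded sets, and the limit space satisfies the Sobolev inequality with constant $S$.

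Now let $m=\|v\|_{L^p}^p$, computed in the limit metric. Subtract from $u_j$ a rescaled, compactly supported approximation of $v$, apply the Brezis--Lieb lemma, and let the approximation tend to $v$. This gives
$$
Y\geq\int|\nabla v|^2+Y(1-m)^{2/p}\geq Sm^{2/p}+Y(1-m)^{2/p}.
$$
Since $m>0$ and $0<Y\leq S$, we conclude that $m=1$, that $Y=S$, and that $v$ is an extremal for the Sobolev inequality. Corollary \ref{flat} now excludes the second case. Hence $\lambda_j/\rho(x_j)\to0$, and the assertion follows from $m=1$.
\end{proof}

\section{Bubbles and Remainders}\label{remainders}

Let $B_a\subset\RR^n$ be the ball of radius $a$ about the origin. Fix a small constant $\kappa>0$, and for $x\in M-\Sigma$ put $r=\kappa\rho(x)$. Since the model is locally round, there is a chart $\psi:B_8\to M-\Sigma$ with $\psi(0)=x$ and
$$
\psi^*g_0=\frac{r^2|dy|^2}{(1+r^2|y|^2/4)^2}=:\phi^{4/(n-2)}|dy|^2 .
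$$
By Proposition \ref{slack}(a), we may choose $\kappa$, independently of $x$, so that the image of $\psi$ misses $K_x$. We represent a function $u$ on $M$ in this chart by $\hat u=\phi\cdot(u\circ\psi)$. Then $|u|^pd\mu_{g_0}$ becomes $|\hat u|^pdy$, and $\|\hat u\|_{H^1(B_8)}\leq C\|u\|$. By conformal covariance, the bilinear form associated with $E$ is
$$E(u,w)=\int\nabla\hat u\cdot\nabla\hat w\,dy$$
whenever $u$ is supported in the chart. All of our constants will be independent of $x$.

Fix a cut-off function $\eta$ which equals $1$ on $B_1$ and is supported in $B_2$, and a cut-off function $\zeta$ which equals $1$ on $B_{1/2}$ and is supported in $B_1$. We also regard these as functions on $M$. Their gradients are uniformly bounded in $L^n$, so multiplication by either is uniformly bounded on $H^1(M)$.

The extremals of the Euclidean Sobolev inequality are the functions
$$
U(y)=a\Big(\frac{\lambda}{\lambda^2+|y-z|^2}\Big)^{(n-2)/2}.
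$$
By a {\em bubble} of center $z$ and scale $\lambda$, we will mean the function $V$ on $M$ which is supported in the chart and has $\hat V=\eta U$. We will use the theorem of Bianchi and Egnell \cite{be}, which says that
\begin{equation}\label{BE}
\inf_U\int_{\RR^n}|\nabla(f-U)|^2\leq C\Big(\int_{\RR^n}|\nabla f|^2-S\|f\|_{L^p}^2\Big)
\end{equation}
for all $f\in H^1(\RR^n)$.

\begin{prop}\label{cost}
Let $v_j\geq0$ satisfy $\|v_j\|_{L^p}\to1$ and $D(v_j)\to0$. Suppose that, in the charts centered at some points $x_j$, the measures $\hat v_j^p\,dy$ converge to the unit point mass at the origin. Then, for large $j$, there are bubbles $V_j$, with centers $z_j\to0$ and scales $\lambda_j\to0$, such that
$$
\|v_j-V_j\|^2+\lambda_j^{n-2}\leq C\,D(v_j).
$$
\end{prop}

\begin{proof}
We suppress the index $j$. Let $\tau$ be the $L^p$ norm of $v$ on $M-\psi(B_{1/4})$, so that $\tau\to0$. We first show that the deficit controls $v$ away from the point of concentration:
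\begin{equation}\label{far}
T^2:=\|(1-\zeta)v\|^2\leq C\big(D(v)+\tau^p\big).
\end{equation}

Let $\tilde v$ minimize $E$ among the functions which agree with $v$ on $\psi(B_{1/4})$. Then $\tilde v\geq0$, and $\tilde v$ is $E$-orthogonal to every function which vanishes on $\psi(B_{1/4})$. In particular, $E(v)=E(\tilde v)+\|v-\tilde v\|^2$. Since $\|\tilde v\|_{L^p}^p\geq\|v\|_{L^p}^p-\tau^p$, we obtain
\begin{equation}\label{replace}
D(\tilde v)+\|v-\tilde v\|^2\leq D(v)+C\tau^p .
\end{equation}
Both terms on the left are non-negative.

Away from $\Sigma$ and $\psi(\overline B_{1/4})$, the function $\tilde v$ lies in the kernel of the conformal Laplacian. Let $A=\psi(\overline B_1-B_{1/2})$. Follow the paths of Proposition \ref{slack}(b) from the point where they last leave $\psi(B_1)$. This connects any point of $A$ to any point of $K_x$ by a bounded number of overlapping round balls, of radius comparable to $\rho(x)$, whose doubles avoid $\Sigma$ and $\psi(\overline B_{1/4})$. Harnack's inequality therefore gives $\sup_A\tilde v\leq C\inf_{K_x}\tilde v$.

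Because $\tilde v$ is $E$-orthogonal to $(1-\zeta)^2\tilde v$, we now have
$$
\|(1-\zeta)\tilde v\|^2=\int_M|\nabla\zeta|^2\tilde v^2\,d\mu_{g_0}
\leq C\rho(x)^{n-2}\Big(\inf_{K_x}\tilde v\Big)^2\leq C\,D(\tilde v),
$$
by Proposition \ref{slack}(c). Together with \eqref{replace}, this proves \eqref{far}. In particular, $T\to0$.

Next, $\zeta$ vanishes on the support of $1-\eta$. Hence $\|(1-\eta)v\|\leq CT$, and
$$
\big|E\big(\eta v,(1-\eta)v\big)\big|=\big|E\big(\eta(1-\zeta)v,(1-\eta)v\big)\big|\leq CT^2 .
$$
We also have $\|v\|_{L^p}^p-\|\eta v\|_{L^p}^p\leq CT^p$. It follows that
\begin{equation}\label{near}
D(\eta v)\leq D(v)+CT^2 .
\end{equation}

The left-hand side of \eqref{near} is the Euclidean deficit of $\eta\hat v$. So \eqref{BE} provides an extremal $U$ with
$$\int|\nabla(\eta\hat v-U)|^2\leq C\,D(\eta v)\longrightarrow0.$$
Thus $|U|^pdy$ also tends to the unit point mass at the origin. This means that $z\to0$ and $\lambda\to0$, while $|a|$ tends to a positive limit. As $\eta\hat v$ vanishes outside $B_2$,
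$$
\lambda^{n-2}\leq C\int_{|y|>2}|\nabla U|^2\leq C\,D(\eta v).
$$
Finally, $\int|\nabla((1-\eta)U)|^2\leq C\lambda^{n-2}$. Let $V$ be the bubble determined by $U$. Combining these estimates with \eqref{far} and \eqref{near}, we get
$$
R^2:=\|v-V\|^2+\lambda^{n-2}\leq C\big(D(v)+\tau^p\big).
$$
But the $L^p$ norm of $V$ outside $\psi(B_{1/4})$ is $O(\lambda^{(n-2)/2})$, so $\tau\leq CR$. Hence $\tau^p\leq C\tau^{p-2}R^2=o(R^2)$, and this term can be absorbed on the left.
\end{proof}

\section{Curvature and Coordinates}\label{curvature}

A perturbation of size $\varepsilon$ will in general change the deficit of a bubble by an amount of order $\varepsilon$, which is far larger than the cost found in Proposition \ref{cost}. Most of this change can be removed by a diffeomorphism and a conformal rescaling. We use the conformal normal coordinates of Lee and Parker \cite{lp} for this purpose, keeping track of their dependence on the metric. Let $\gamma_0$ denote the Euclidean metric.

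\begin{lem}\label{normal}
Let $\gamma$ be a smooth metric on $B_8$ with $\|\gamma-\gamma_0\|_{C^4}\leq\varepsilon$, where $\varepsilon$ is sufficiently small. For each $\xi\in\overline B_1$, there are a function $f$ and a diffeomorphism $\Phi$ of $B_8$, depending continuously on $\xi$, with the following properties. Outside $B_7$ we have $f=0$ and $\Phi=\id$, and
$$\|f\|_{C^4}+\|\Phi-\id\|_{C^2}\leq C\varepsilon .$$
On $B_2$, the metric $\gamma'=\Phi^*(e^{2f}\gamma)$ and its volume density $\mu=\sqrt{\det\gamma'}$ satisfy
\begin{equation}\label{gauss}
(\gamma'-\gamma_0)(y-\xi,\,\cdot\,)=0,\qquad |\gamma'-\gamma_0|\leq C\varepsilon|y-\xi|^2,
\end{equation}
\begin{equation}\label{volume}
|\mu-1|\leq C\varepsilon|y-\xi|^4,\qquad |s_{\gamma'}|\leq C\varepsilon|y-\xi|^2 .
\end{equation}
If $\gamma$ is conformally flat, we can arrange that $\gamma'=\gamma_0$ on $B_2$.
\end{lem}

\begin{proof}
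Take $f$, on $B_6$, to be the cubic polynomial which vanishes to second order at $\xi$, and for which both the Ricci tensor of $e^{2f}\gamma$ and its symmetrized covariant derivative vanish at $\xi$; see \cite[\S5]{lp}. Its coefficients are smooth functions of the $3$-jet of $\gamma$ at $\xi$. They vanish for the Euclidean jet, and so are $O(\varepsilon)$. Cut $f$ off in $B_7-B_6$. The curvature of $e^{2f}\gamma$ is then $O(\varepsilon)$ in $C^2$.

On $B_3$, let
$$\Phi(y)=\exp_\xi\big(\gamma(\xi)^{-1/2}(y-\xi)\big),$$
using the exponential map of $e^{2f}\gamma$. The geodesic equation shows that this map is $O(\varepsilon)$-close to the identity in $C^2$. We extend it to a diffeomorphism by cutting off $\Phi-\id$. The Gauss lemma and the Jacobi equation now give \eqref{gauss}.

By the contracted Bianchi identity, $s_{\gamma'}$ and $ds_{\gamma'}$ both vanish at $\xi$. This gives the second half of \eqref{volume}. Along a unit-speed geodesic from $\xi$, write the shape operator of the distance spheres as $t^{-1}I+Q$. Then $|Q|\leq C\varepsilon t$, and the Riccati equation gives
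$$
(t^2\tr Q)'=-t^2\big(\Ric(\partial_t,\partial_t)+|Q|^2\big).
$$
Our choice of $f$ makes $\Ric(\partial_t,\partial_t)=O(\varepsilon t^2)$. Thus $(\log\mu)'=\tr Q=O(\varepsilon t^3)$, which gives the first half of \eqref{volume}.

If $\gamma$ is conformally flat, with Schouten tensor $P$, we choose $f$ differently. In this case the linear system
$$
\nabla^2\sigma+\sigma P+\chi\gamma=0,\qquad d\chi=P(\nabla\sigma,\,\cdot\,)
$$
is completely integrable \cite{beg}. Solve it with $\sigma=1$, $d\sigma=0$ and $\chi=0$ at $\xi$. Since $\|P\|_{C^2}\leq C\varepsilon$, integration along rays and the equations themselves give $\|\sigma-1\|_{C^4}\leq C\varepsilon$. The quantity $|\nabla\sigma|^2+2\sigma\chi$ is constant, and hence zero. So $\sigma^{-2}\gamma$ has vanishing Schouten tensor, and is therefore flat. We now take $f=-\log\sigma$ on $B_6$, and define $\Phi$ as before.
\end{proof}

Suppose that $\delta(g,g_0)\leq\varepsilon$. In any of the charts of \S\ref{remainders}, the metric $\gamma=\phi^{-4/(n-2)}\psi^*g$ is then $O(\varepsilon)$-close to $\gamma_0$ in $C^4$. Given $\xi\in\overline B_1$, apply Lemma \ref{normal}. Let $g_\xi$ be the metric which equals $\phi^{4/(n-2)}\gamma'$ in the chart and equals $g$ elsewhere. Given $u\in H^1(M)$, let $u_\xi$ equal $u$ outside the chart, and be defined inside it by
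$$\hat u_\xi=\Phi^*\big(e^{-(n-2)f/2}\hat u\big).$$
Invariance under diffeomorphisms and conformal rescalings gives
\begin{equation}\label{same}
D_{g_\xi}(u_\xi)=D_g(u).
\end{equation}
Moreover, $g_\xi$ still satisfies \eqref{close}. Indeed, it is uniformly $O(\varepsilon)$-close to $g_0$, while in the chart $s_{g_\xi}-s_{g_0}$ is $O(\varepsilon r^{-2})$, and so is $O(\varepsilon)$ in $L^{n/2}$.

\begin{lem}\label{gain}
Assume that $n\leq5$ or that $g$ is locally conformally flat. Let $V$ be a bubble with center $z\in B_{1/2}$ and scale $\lambda\leq1$, and let $v\in H^1(M)$. Suppose that $\|v\|_{L^p}$ and $\|V\|_{L^p}$ both lie between $1/2$ and $2$. Then
$$
|D_{g_\xi}(v)-D(v)|\leq C\varepsilon\big(\|v-V\|^2+\lambda^{n-2}+|z-\xi|^2\big).
$$
\end{lem}

\begin{proof}
Put $w=v-V$ and $\ell=|z-\xi|$, and let $q$ be the bilinear form $E_{g_\xi}-E$. By \eqref{close}, we have $|q(w,w)|\leq C\varepsilon\|w\|^2$. In the conformally flat case $g_\xi=g_0$ on $\psi(B_2)$, which contains the support of $V$, and the lemma follows immediately. So suppose that $n\leq5$.

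We have the pointwise bounds
$$
|U|+|y-z|\,|\nabla U|\leq C\lambda^{(n-2)/2}|y-z|^{2-n},\qquad |U|^{p-2}\leq C|y-z|^{-2}.
$$
The function $|y-z|^{6-2n}$ is locally integrable precisely when $n\leq5$. Using $|y-\xi|\leq|y-z|+\ell$, we therefore obtain
\begin{equation}\label{five}
\int_{B_2}\Big(|y-\xi|^4\big(|\nabla\hat V|^2+|\hat V|^p\big)+|y-\xi|^2\hat V^2\Big)dy\leq C(\lambda^{n-2}+\ell^2).
\end{equation}

Write $h=\gamma'^{-1}-\gamma_0^{-1}$. By conformal covariance,
$$
q(V,w)=\int_{B_2}\Big(\mu\,h(d\hat V,d\hat w)+(\mu-1)\nabla\hat V\cdot\nabla\hat w+\frac{n-2}{4(n-1)}\mu s_{\gamma'}\hat V\hat w\Big)dy ,
$$
and the same formula holds with $V$ in place of $w$. The last two terms are controlled by \eqref{volume} and \eqref{five}.

For the first term, notice that on $B_1$ the vector $\nabla\hat V$ is parallel to $y-z$. Its component orthogonal to $y-\xi$ thus has length at most $\ell|\nabla\hat V|/|y-\xi|$. By \eqref{gauss}, only this component is seen by $h$, and so on $B_1$ we have
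$$
|h(d\hat V,d\hat V)|\leq C\varepsilon\ell^2|\nabla\hat V|^2,\qquad
|h(d\hat V,\,\cdot\,)|\leq C\varepsilon\ell\,|\nabla\hat V| .
$$
On $B_2-B_1$ we simply use $|\nabla\hat V|\leq C\lambda^{(n-2)/2}$. With the Cauchy--Schwarz inequality, these estimates give
$$
|q(V,V)|\leq C\varepsilon(\lambda^{n-2}+\ell^2),\qquad
|q(V,w)|\leq C\varepsilon(\lambda^{n-2}+\ell^2)^{1/2}\|w\| .
$$
Hence $q(v,v)$ satisfies the required bound.

Finally, \eqref{volume} and \eqref{five} show that the two values of $\int|v|^p$ differ by at most
$$
C\varepsilon\Big(\int_{B_2}|y-\xi|^4|\hat V|^pdy+\|w\|_{L^p}^p\Big)\leq C\varepsilon\big(\lambda^{n-2}+\ell^2+\|w\|^2\big).
$$
These two values are bounded away from zero, so the same bound holds for their $(2/p)$-th powers.
\end{proof}

It remains to place $\xi$ close enough to the center of the bubble. We will do this by a fixed-point argument.

\begin{proof}[Proof of Theorem \ref{two}]
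To prove (i), it suffices to show that $D_g(u)>0$ for every $u\neq0$. If this fails for arbitrarily small $\varepsilon$, there are metrics $g_j$ as in (i), and functions $u_j\geq0$, such that
$$
\varepsilon_j:=\delta(g_j,g_0)\to0,\qquad \|u_j\|_{L^p(g_0)}=1,\qquad D_{g_j}(u_j)\leq0 .
$$
By \eqref{close} and Corollary \ref{strict}, $u_j$ is a minimizing sequence for $g_0$. After passing to a subsequence, Lemma \ref{conc} provides points $x_j$ such that, in the corresponding charts, $\hat u_j^p\,dy$ tends to the unit point mass at the origin. The diffeomorphisms of Lemma \ref{normal} tend to the identity, and the conformal factors tend to $1$. So the functions $(u_j)_\xi$ concentrate in the same way, uniformly in $\xi$.

For large $j$, the barycenter
$$
\mathbf b(v)=\frac{\int_{B_1}y\,|\hat v|^p\,dy}{\int_{B_1}|\hat v|^p\,dy}
$$
therefore defines a continuous map $\xi\mapsto\mathbf b((u_j)_\xi)$ from $\overline B_1$ to itself. By Brouwer's theorem, this map has a fixed point $\xi_j$. Set
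$$v_j=(u_j)_{\xi_j},\qquad g_j'=(g_j)_{\xi_j}.$$
Then $\|v_j\|_{L^p}\to1$, and $D_{g_j'}(v_j)\leq0$ by \eqref{same}. So \eqref{close} shows that $D(v_j)\to0$. Proposition \ref{cost} now gives bubbles $V_j$ with
\begin{equation}\label{lower}
0<R_j^2:=\|v_j-V_j\|^2+\lambda_j^{n-2}\leq C\,D(v_j).
\end{equation}

The function $\hat V_j$ is radially symmetric about $z_j$ on a ball of radius $1/2$, outside of which $|\hat V_j|^p$ has integral $O(\lambda_j^n)$. Hence $|\mathbf b(V_j)-z_j|\leq C\lambda_j^n$. We also have $|\mathbf b(v_j)-\mathbf b(V_j)|\leq C\|v_j-V_j\|$. Since $\mathbf b(v_j)=\xi_j$, it follows that $|z_j-\xi_j|\leq CR_j$. Lemma \ref{gain} thus yields
$$
D(v_j)\leq D(v_j)-D_{g_j'}(v_j)\leq C\varepsilon_jR_j^2 ,
$$
which contradicts \eqref{lower} for large $j$. This proves (i).

For (ii), take $\varepsilon$ small enough that $Y(g)>0$ and that the cone angles of $g$ exceed $2\pi$. Since $n\geq6$ and the Weyl curvature of $g$ is non-zero at some point of $M-\Sigma$, Aubin's test functions \cite{aubin,lp}, which are supported near that point, show that $Y(g)<S$. By Lemma \ref{conc}, $Y(g)$ must then be attained.
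\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
By the theorem of Hilden and Montesinos \cite{hil,mont}, every closed connected orientable $3$-manifold is a $3$-fold cover of $S^3$ branched over a knot. By the theorem of Iori and Piergallini \cite{ip}, every closed connected orientable PL $4$-manifold is a $5$-fold cover of $S^4$ branched over a locally flat surface. In these dimensions the branch locus and the covering can be smoothed, and PL structures determine smooth structures up to diffeomorphism. Each such manifold therefore carries a model $g_0$. We now apply Theorem \ref{two}(i) to the edge-cone metrics in a small $\delta$-neighborhood of $g_0$.
\end{proof}

We emphasize that these results concern minimizers only. Each model has constant scalar curvature, and so is itself a critical point of the Yamabe functional, though at an energy greater than $S$. We have not addressed the existence of such higher critical points for the perturbed metrics. It would be interesting to know whether every edge-cone conformal class with cone angles greater than $2\pi$ contains one.

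\begin{thebibliography}{99}

\bibitem{acm} K.~Akutagawa, G.~Carron and R.~Mazzeo, {\em The Yamabe problem on stratified spaces}, Geom. Funct. Anal. 24 (2014), 1039--1079.

\bibitem{am} K.~Akutagawa and I.~Mondello, {\em Non-existence of Yamabe minimizers on singular spheres}, J. Geom. Anal. 32 (2022).

\bibitem{al} M.~Atiyah and C.~LeBrun, {\em Curvature, cones and characteristic numbers}, Math. Proc. Cambridge Philos. Soc. 155 (2013), 13--37.

\bibitem{aubin} T.~Aubin, {\em \'Equations diff\'erentielles non lin\'eaires et probl\`eme de Yamabe concernant la courbure scalaire}, J. Math. Pures Appl. 55 (1976), 269--296.

\bibitem{beg} T.~N. Bailey, M.~G. Eastwood and A.~R. Gover, {\em Thomas's structure bundle for conformal, projective and related structures}, Rocky Mountain J. Math. 24 (1994), 1191--1217.

\bibitem{be} G.~Bianchi and H.~Egnell, {\em A note on the Sobolev inequality}, J. Funct. Anal. 100 (1991), 18--24.

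\bibitem{bl} H.~Brezis and E.~Lieb, {\em A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. 88 (1983), 486--490.

\bibitem{bn} H.~Brezis and L.~Nirenberg, {\em Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents}, Comm. Pure Appl. Math. 36 (1983), 437--477.

\bibitem{druet} O.~Druet, {\em Elliptic equations with critical Sobolev exponents in dimension 3}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 19 (2002), 125--142.

\bibitem{hil} H.~M. Hilden, {\em Every closed orientable 3-manifold is a 3-fold branched covering space of $S^3$}, Bull. Amer. Math. Soc. 80 (1974), 1243--1244.

\bibitem{ip} M.~Iori and R.~Piergallini, {\em 4-manifolds as covers of the 4-sphere branched over non-singular surfaces}, Geom. Topol. 6 (2002), 393--401.

\bibitem{kaw} B.~Kawohl, {\em Rearrangements and Convexity of Level Sets in PDE}, Lecture Notes in Math. 1150, Springer, 1985.

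\bibitem{lp} J.~M. Lee and T.~H. Parker, {\em The Yamabe problem}, Bull. Amer. Math. Soc. 17 (1987), 37--91.

\bibitem{mon} I.~Mondello, {\em The local Yamabe constant of Einstein stratified spaces}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 34 (2017), 249--275.

\bibitem{mont} J.~M. Montesinos, {\em A representation of closed, orientable 3-manifolds as 3-fold branched coverings of $S^3$}, Bull. Amer. Math. Soc. 80 (1974), 845--846.

\bibitem{schoen} R.~Schoen, {\em Conformal deformation of a Riemannian metric to constant scalar curvature}, J. Differential Geom. 20 (1984), 479--495.

\bibitem{sol} S.~Solimini, {\em A note on compactness-type properties with respect to Lorentz norms of bounded subsets of a Sobolev space}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 12 (1995), 319--337.

\bibitem{via} J.~Viaclovsky, {\em Monopole metrics and the orbifold Yamabe problem}, Ann. Inst. Fourier 60 (2010), 2503--2543.

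\end{thebibliography}

\end{document}
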